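\documentclass[notitlepage,10pt]{article}
\usepackage{amssymb,amsmath,enumitem}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Remark}[Theorem]{Remark}

\def\R{{\mathbb R}}
\def\S{{\mathbb S}}
\def\A{{\mathcal A}}
\def\D{{\mathcal D}}
\def\E{{\mathcal E}}
\def\F{{\mathcal F}}
\def\Q{{\mathcal Q}}
\def\V{{\mathcal V}}
\def\Proof{\noindent\textit{Proof. }}
\def\qed{$~\square$\goodbreak \medskip}

\title{A direct approach to isovolumetric problems\\ for capillarity functionals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
A capillarity functional is the sum of the area and of a weighted volume. By a theorem of Caldiroli, it attains its infimum among parametric spheres in $\R^{3}$ of given volume, provided that the weight decays suitably at infinity and has the right sign on a large enough ball. The known proof rests on the blow-up analysis of approximate solutions of $H$-systems. We give a short proof by the direct method. One inequality, obtained by rescaling and by cutting along a circle, yields both the compactness of minimizing sequences and the H\"older continuity of minimizers. It also gives extremals for the isoperimetric quotient under weaker assumptions than before.
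\smallskip

\noindent
\textit{Keywords:} Isovolumetric problems, parametric surfaces, $H$-bubbles, direct method.
\smallskip

\noindent
\textit{2020 Mathematics Subject Classification:} 53A10 (49Q05, 49J10)
\end{abstract}

\section{Introduction}

We consider parametric surfaces $u\colon\S^{2}\to\R^{3}$, where $\S^{2}$ is regarded as $\R^{2}\cup\{\infty\}$ with stereographic coordinate $z=x+iy$. For a smooth map, the area and the algebraic volume
$$
\A(u):=\int_{\R^{2}}|u_{x}\wedge u_{y}|,\qquad\V(u):=\frac13\int_{\R^{2}}u\cdot u_{x}\wedge u_{y}
$$
obey the classical isoperimetric inequality (see \cite{Bon,Wen})
\begin{equation}
\label{eq:ii}
S|\V(u)|^{2/3}\le\A(u),\qquad S:=\sqrt[3]{36\pi}.
\end{equation}
Both functionals, and with them (\ref{eq:ii}), extend by continuity to $H^{1}:=H^{1}(\S^{2},\R^{3})$.

A function $K\in C^{1}(\R^{3})$ is the divergence of the vector field
$$
Q(p):=p\int_{0}^{1}K(sp)s^{2}\,ds.
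$$
The corresponding \emph{capillarity functional} is
$$
\F_{K}(u):=\A(u)+\Q(u),\qquad\text{where}\quad\Q(u):=\int_{\R^{2}}Q(u)\cdot u_{x}\wedge u_{y},
$$
and the \emph{isovolumetric problem} asks for a minimizer of
\begin{equation}
\label{eq:SKt}
S_{K}(t):=\inf_{u\in M_{t}}\F_{K}(u),\qquad M_{t}:=\{u\in H^{1}~|~\V(u)=t\}.
\end{equation}
This problem is tied to surfaces of prescribed mean curvature. Given $\lambda\in\R$, a \emph{$(K-\lambda)$-bubble} is a nonconstant weak solution $U\in H^{1}$ of
\begin{equation}
\label{eq:system}
\Delta U=(K(U)-\lambda)\,U_{x}\wedge U_{y}\quad\text{on }\R^{2}.
\end{equation}
Since $\F_{K}$ is parameter invariant, (\ref{eq:system}) is to be expected only for minimizers which are \emph{conformal}, meaning that $|U_{x}|=|U_{y}|$ and $U_{x}\cdot U_{y}=0$ a.e.

Caldiroli \cite{Ca} studied (\ref{eq:SKt}) under the following conditions:
\begin{itemize}[leftmargin=30pt]
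\item[$(K_{1})$] $|K(p)p|\le k_{0}<2$ for all $p\in\R^{3}$;
\item[$(K_{2})$] $K(p)p\to0$ as $|p|\to\infty$;
\item[$(K_{3})$] $|(\nabla K(p)\cdot p)p|\le k_{0}<2$ for all $p\in\R^{3}$.
\end{itemize}
The range of admissible volumes is determined by the sign of $K$ through
\begin{align*}
t_{+}&:=\sup\{t>0~|~K\le0\text{ and }K\not\equiv0\text{ in some ball of volume }t\},\\
t_{-}&:=\inf\{t<0~|~K\ge0\text{ and }K\not\equiv0\text{ in some ball of volume }|t|\},
\end{align*}
with $t_{\pm}:=0$ if the relevant set is empty. Our purpose is to give a short proof of the main theorem of \cite{Ca}, in the following form.

\begin{Theorem}
\label{T:main}
Let $K\in C^{1}(\R^{3})$ satisfy $(K_{2})$ and either $(K_{3})$, or $(K_{1})$ with $k_{0}<2/5$. Then problem (\ref{eq:SKt}) has a conformal minimizer for every $t\in(t_{-},t_{+})$. If $t\ne0$, every conformal minimizer belongs to $C^{2,\alpha}(\S^{2},\R^{3})$ for all $\alpha\in(0,1)$ and is a $(K-\lambda)$-bubble for some $\lambda$ with $\lambda t>0$.
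\end{Theorem}

The first alternative is Theorem 1.1 of \cite{Ca}. The second contains Theorem 1.2 of \cite{Ca}, which requires $2^{2/3}(2+k_{0})<(2-k_{0})^{2}$, that is, $k_{0}<0.151\ldots$

In \cite{Ca}, a minimizing sequence is first turned into a sequence of approximate solutions of (\ref{eq:system}), by Ekeland's principle and Wente's $L^{\infty}$ estimate. It is then decomposed into finitely many bubbles, by a theorem assembled from \cite{CaMu07,Ca09,CaMu11}. Finally, a gluing construction and a second order comparison show that just one bubble occurs. The same decomposition underlies the later work \cite{CaIa} on saddle points.

Our proof needs none of these steps. A first order computation along the rays $r\mapsto ru$ shows that a power $\gamma>1$ of the minimal energy is subadditive in the volume (Lemma \ref{L:subadditive}). By cutting a surface along a circle, we turn this fact into an inequality between the energies of a disc, of its complement and of an annulus (Lemma \ref{L:cut}). Along a suitably parametrized minimizing sequence this inequality forbids concentration, and so the volume passes to the weak limit. For a minimizer it gives H\"older continuity. The system (\ref{eq:system}) appears only at the very end.

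The ingredients have well-known ancestors. Compactness through subadditivity, and the principle that a critical functional is weakly continuous unless the energy develops atoms, are due to Lions \cite{Li84,Li85}. The trilinear structure of the volume comes from Wente \cite{Wen}, and the choice of the circle is the Courant--Lebesgue argument. Surgery on minimizing sequences of $H$-surfaces is used, for instance, in \cite{DuSt}. Closest to our compactness step is the work of Meier, Vikman and Wenger \cite{MVW} on harmonic spheres, where cutting and a conformal normalization exclude concentration in indecomposable homotopy classes. The use of $(K_{3})$ to control the energy along rays is taken from \cite{CaMu02,CaMu11,Ca}. We also use Morrey's $\varepsilon$-conformal parametrizations \cite{Mo} and Widman's hole filling \cite{Wi}.

The same inequality applies when the volume is left free.

\begin{Theorem}
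\label{T:isoperimetric}
Let $K\in C^{1}(\R^{3})$ satisfy $(K_{1})$ and $(K_{2})$, and be negative at some point. Then
$$
\sigma_{K}:=\inf\left\{\F_{K}(u)\V(u)^{-2/3}~|~u\in H^{1},~\V(u)>0\right\}
$$
is attained by a conformal map. Every conformal minimizer $U$ is a $(K-\lambda)$-bubble of class $C^{2,\alpha}$, with $\lambda=\frac23\sigma_{K}\V(U)^{-1/3}$.
\end{Theorem}

Apart from the classical case $K\equiv0$, this extends Theorem 1.3 of \cite{Ca}, where $K\le0$ everywhere and either $(K_{3})$ or the smallness of $k_{0}$ is assumed.

\section{Preliminaries}

The words ``smooth'' and ``Lipschitz'' refer to maps on $\S^{2}$. Smooth maps are dense in $H^{1}$. Integrals with no domain are taken over $\R^{2}$. We write
$$
J(u):=u_{x}\wedge u_{y},\qquad\D(u):=\frac12\int|\nabla u|^{2}.
$$
One has $|J(u)|\le\frac12|\nabla u|^{2}$, with equality a.e.\ exactly when $u$ is conformal.

Besides (\ref{eq:ii}), basic facts on Sobolev spaces and Schauder estimates, we quote three classical results.
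\begin{itemize}[leftmargin=24pt]
\item[(A)] (Uniformization.) For every smooth Riemannian metric $g$ on $\S^{2}$ there is an orientation preserving conformal diffeomorphism from the round sphere onto $(\S^{2},g)$.
\item[(B)] (Dirichlet growth theorem \cite{Mo}.) If $U\in H^{1}$ and $\int_{B_{r}(z)}|\nabla U|^{2}\le Cr^{\beta}$ for some $\beta>0$ and all discs of radius $r\le r_{0}$, then $U$ is locally H\"older continuous in $\R^{2}$.
\item[(C)] (\cite{To}; see also \cite[Ch.~VI]{Gi}.) If $U\in H^{1}$ is locally H\"older continuous in $\R^{2}$ and solves $\Delta U=f$ weakly, with $|f|\le C|\nabla U|^{2}$, then $U\in C^{1,\alpha}_{loc}(\R^{2},\R^{3})$ for all $\alpha\in(0,1)$.
\end{itemize}

Let us begin with the volume. On smooth maps $\V(u)=T(u,u,u)$, where
\begin{equation}
\label{eq:T}
T(u,v,w):=\frac16\int u\cdot(v_{x}\wedge w_{y}+w_{x}\wedge v_{y}).
\end{equation}
Integration by parts shows that the trilinear form $T$ is symmetric. Hence, by (\ref{eq:ii}) and polarization,
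\begin{equation}
\label{eq:T-bound}
|T(u,v,w)|\le C\|\nabla u\|_{2}\|\nabla v\|_{2}\|\nabla w\|_{2}.
\end{equation}
This gives the extension of $T$ and $\V$ to $H^{1}$. By approximation, (\ref{eq:T}) remains valid on $H^{1}$ if $u$ is Lipschitz or if $w$ is smooth. By (\ref{eq:T-bound}), $T$ vanishes when one argument is constant. In particular $\V(u+p)=\V(u)$ for $p\in\R^{3}$, and $\int J(u)=0$.

\begin{Lemma}
\label{L:volume}
Let $w^{n}\to w$ weakly in $H^{1}$. Suppose that $|\nabla w^{n}|^{2}dxdy\le\nu_{n}$, where the $\nu_{n}$ are finite measures on $\S^{2}$ converging weakly to a measure $\nu$ without atoms. Then $\V(w^{n})\to\V(w)$.
\end{Lemma}

\Proof
Let $v^{n}=w^{n}-w$, so that $v^{n}\to0$ in $L^{2}(\S^{2})$ and
$$
\V(w^{n})=\V(w)+3T(v^{n},w,w)+3T(v^{n},v^{n},w)+\V(v^{n}).
$$
The second term tends to $0$ by weak convergence. For smooth $\varphi$, (\ref{eq:T}) gives $|T(v^{n},v^{n},\varphi)|\le C_{\varphi}\|v^{n}\|_{L^{2}(\S^{2})}\|\nabla v^{n}\|_{2}\to0$. By density and (\ref{eq:T-bound}), the third term tends to $0$ as well.

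To treat the last one, fix $\varepsilon>0$. The measure $\tilde\nu=2\nu+2|\nabla w|^{2}dxdy$ has no atoms, so $\S^{2}$ is covered by finitely many open sets of $\tilde\nu$-measure less than $\varepsilon$. Take smooth functions $\eta_{i}\ge0$ supported in these sets, with $\sum_{i}\eta_{i}^{3}=1$. The pointwise identity $\eta v\cdot J(\eta v)=\eta^{3}\,v\cdot J(v)$ gives $\V(v)=\sum_{i}\V(\eta_{i}v)$, for smooth $v$ and hence for all $v\in H^{1}$. Moreover $\limsup_{n}\|\nabla(\eta_{i}v^{n})\|_{2}^{2}\le\int_{\S^{2}}\eta_{i}^{2}\,d\tilde\nu$, because $v^{n}\to0$ in $L^{2}(\S^{2})$. By (\ref{eq:T-bound}) and H\"older's inequality,
$$
\limsup_{n\to\infty}|\V(v^{n})|\le C\sum_{i}\Big(\int_{\S^{2}}\eta_{i}^{2}\,d\tilde\nu\Big)^{3/2}\le C\sqrt{\varepsilon}\sum_{i}\int_{\S^{2}}\eta_{i}^{3}\,d\tilde\nu=C\sqrt{\varepsilon}\,\tilde\nu(\S^{2}).
$$
Now let $\varepsilon\to0$.
\qed

From here on, $K\in C^{1}(\R^{3})$ satisfies $(K_{1})$ and $(K_{2})$; in particular it is bounded. This covers both alternatives of Theorem \ref{T:main}. Indeed, as noted in \cite{CaMu11}, $(K_{2})$ and $(K_{3})$ give
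$$
|K(p)p|\le\int_{1}^{\infty}|(\nabla K(sp)\cdot p)p|\,ds\le k_{0}\int_{1}^{\infty}\frac{ds}{s^{2}}=k_{0}.
$$
Writing $Q(p)=\int_{0}^{1}[K(sp)sp]\,s\,ds$, we see that $|Q|\le k_{0}/2<1$ and, by dominated convergence, that $Q(p)\to0$ as $|p|\to\infty$. Consequently the energy
$$
\E(u):=\D(u)+\Q(u)=\int e(u),\qquad e(u):=\tfrac12|\nabla u|^{2}+Q(u)\cdot J(u),
$$
has a density which satisfies
\begin{equation}
\label{eq:coercive}
c_{0}|\nabla u|^{2}\le e(u)\le|\nabla u|^{2},\qquad c_{0}:=\tfrac14(2-k_{0})>0.
\end{equation}
The maps $u\mapsto J(u)$ and, by dominated convergence, $u\mapsto e(u)$ are continuous from $H^{1}$ to $L^{1}(\R^{2})$. So $\E$ and $\F_{K}$ are continuous. For $t>0$, smooth maps are dense in $M_{t}$: approximate in $H^{1}$ and multiply by factors tending to $1$. Orientation preserving diffeomorphisms of $\S^{2}$ leave $\V$ and $\Q$ unchanged, and the conformal ones also preserve $\D$.

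\begin{Lemma}
\label{L:reduction}
For $t>0$ one has $S_{K}(t)=\inf_{M_{t}}\E>0$. The minimizers of $\E$ in $M_{t}$ are precisely the conformal minimizers of (\ref{eq:SKt}).
\end{Lemma}

\Proof
Let $u\in M_{t}$ be smooth and let $g_{\varepsilon}=du\cdot du+\varepsilon g_{\S^{2}}$, where $g_{\S^{2}}$ is the round metric. If $\phi_{\varepsilon}$ is given by (A), then $u\circ\phi_{\varepsilon}\in M_{t}$ and
$$
\D(u\circ\phi_{\varepsilon})=\frac12\int_{\S^{2}}|du|^{2}_{g_{\varepsilon}}\,dA_{g_{\varepsilon}}\le\int_{\S^{2}}dA_{g_{\varepsilon}}\to\A(u)\quad\text{as }\varepsilon\to0.
$$
Thus $\inf_{M_{t}}\E\le\F_{K}(u)$ and, by density, $\inf_{M_{t}}\E\le S_{K}(t)$. On the other hand $\F_{K}\le\E$, with equality exactly on conformal maps. Finally, $\E\ge2c_{0}St^{2/3}$ on $M_{t}$ by (\ref{eq:ii}) and (\ref{eq:coercive}).
\qed

\begin{Lemma}
\label{L:lsc}
Let $w^{n}\to w$ weakly in $H^{1}$. Let $q^{n},q\colon\R^{2}\to\R^{3}$ be measurable, with $|q^{n}|\le1$ and $q^{n}\to q$ a.e.\ on $\{\nabla w\ne0\}$. Then
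$$
\D(w)+\int q\cdot J(w)\le\liminf_{n\to\infty}\Big(\D(w^{n})+\int q^{n}\cdot J(w^{n})\Big).
$$
\end{Lemma}

\Proof
Write $w^{n}=w+v^{n}$ and drop the nonnegative term $\frac12|\nabla v^{n}|^{2}+q^{n}\cdot J(v^{n})$. The quantity in parentheses is then bounded from below by
$$
\D(w)+\int q^{n}\cdot J(w)+\int\big[(w_{x}+w_{y}\wedge q^{n})\cdot v^{n}_{x}+(w_{y}+q^{n}\wedge w_{x})\cdot v^{n}_{y}\big].
$$
By dominated convergence, the first integral tends to $\int q\cdot J(w)$, and the coefficients of $v^{n}_{x}$ and $v^{n}_{y}$ converge strongly in $L^{2}$. Hence the second integral tends to $0$.
\qed

\section{Isovolumetric problems}

The argument is organized around the following property of three numbers $t>0$, $m>0$ and $\gamma>1$:
$$
m^{\gamma}\le\E(v^{1})^{\gamma}+\E(v^{2})^{\gamma}\quad\text{for all Lipschitz $v^{1},v^{2}$ with }\V(v^{1})+\V(v^{2})=t.
\leqno{(*)}
$$
Condition $(K_{3})$, or the bound $k_{0}<2/5$, is needed only to verify it.

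\begin{Lemma}
\label{L:subadditive}
Under the assumptions of Theorem \ref{T:main}, there is $\gamma>1$ such that $(*)$ holds for every $t>0$ with $m=S_{K}(t)$.
\end{Lemma}

\Proof
First we check that $\kappa:=\sup_{p}|K(p)p-3Q(p)|<1$. If $k_{0}<2/5$ in $(K_{1})$, this follows from $|Q|\le k_{0}/2$. Under $(K_{3})$, an integration by parts gives
$$
|K(p)p-3Q(p)|=\Big|\int_{0}^{1}[(\nabla K(sp)\cdot sp)sp]\,s\,ds\Big|\le\frac{k_{0}}{2}.
$$
Let $v$ be Lipschitz and $f(r)=\E(rv)$ for $r>0$. Since $r^{2}Q(rp)=p\int_{0}^{r}K(sp)s^{2}\,ds$, we have
$$
rf'(r)=2\D(rv)+\int K(rv)\,rv\cdot J(rv).
$$
This is nonnegative by $(K_{1})$. Moreover, by the definition of $\kappa$ and (\ref{eq:coercive}),
$$
3f(r)-rf'(r)\ge(1-\kappa)\D(rv)\ge\tfrac12(1-\kappa)f(r).
$$
Thus $0\le rf'\le\frac{3}{\gamma}f$ with $\gamma:=\frac{6}{5+\kappa}>1$, and therefore
\begin{equation}
\label{eq:scaling}
\E(v)^{\gamma}\le\E(rv)^{\gamma}\le r^{3}\E(v)^{\gamma}\quad\text{for }r\ge1.
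\end{equation}
Now let $\V(v^{1})+\V(v^{2})=t$. If $\V(v^{i})\ge t$ for some $i$, the first inequality in (\ref{eq:scaling}) gives $\E(v^{i})\ge m$, and we are done. Otherwise both volumes lie in $(0,t)$. Then the second inequality, with $r^{3}=t/\V(v^{i})$, gives $\E(v^{i})^{\gamma}\ge m^{\gamma}\V(v^{i})/t$, and we sum over $i$.
\qed

The key inequality is obtained by applying $(*)$ to the two pieces of a surface cut along a circle.

\begin{Lemma}
\label{L:cut}
Assume $(*)$. Let $u\in M_{t}$ and $\mu=m^{-1}e(u)\,dxdy$. Then for every disc $B=B_{r}(z_{0})\subset\R^{2}$, setting $A=B_{2r}(z_{0})\setminus B$, one has
\begin{equation}
\label{eq:cut}
1\le\big(\mu(B)+C_{0}\mu(A)\big)^{\gamma}+\big(\mu(\S^{2}\setminus B)+C_{0}\mu(A)\big)^{\gamma},
\end{equation}
where $C_{0}=1+(c_{0}\log2)^{-1}$.
\end{Lemma}

\Proof
We may assume that $z_{0}=0$ and, by density, that $u$ is smooth. In polar coordinates $\int_{r}^{2r}\int_{0}^{2\pi}|u_{\theta}|^{2}\,d\theta\,\frac{d\rho}{\rho}\le\int_{A}|\nabla u|^{2}$. So for some $\rho\in(r,2r)$ the curve $c(\theta)=u(\rho e^{i\theta})$ satisfies
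$$
\delta:=\int_{0}^{2\pi}|c'|^{2}\,d\theta\le\frac{1}{\log2}\int_{A}|\nabla u|^{2}\le(C_{0}-1)\,m\,\mu(A).
$$
Let $\bar c$ be the mean value of $c$, and parametrize the cone over $c$ twice by
$$
h(se^{i\theta}):=\bar c+\min\{s/\rho,\rho/s\}\,(c(\theta)-\bar c).
$$
The map $h$ is Lipschitz on $\S^{2}$ and agrees with $u$ on $\partial B_{\rho}$. It is invariant under the inversion in $\partial B_{\rho}$, which is conformal and reverses orientation. Hence $\V(h)=0$ and, by Wirtinger's inequality,
$$
\int_{\R^{2}\setminus B_{\rho}}|\nabla h|^{2}=\int_{B_{\rho}}|\nabla h|^{2}=\frac12\int_{0}^{2\pi}\big(|c-\bar c|^{2}+|c'|^{2}\big)\,d\theta\le\delta.
$$
Let $v^{1}$ be equal to $u$ in $B_{\rho}$ and to $h$ outside, and let $v^{2}$ be equal to $h$ in $B_{\rho}$ and to $u$ outside. These maps are Lipschitz, and $\V(v^{1})+\V(v^{2})=\V(u)+\V(h)=t$. By (\ref{eq:coercive}),
$$
\E(v^{1})\le m\,\mu(B)+m\,\mu(A)+\delta,\qquad\E(v^{2})\le m\,\mu(\S^{2}\setminus B)+\delta,
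$$
and (\ref{eq:cut}) follows from $(*)$.
\qed

The first consequence of (\ref{eq:cut}) is compactness. We let the volume depend on $n$, which costs nothing and will be useful in Section \ref{S:isoperimetric}.

\begin{Lemma}
\label{L:compact}
Let $\sigma>0$, $\gamma>1$ and $t_{n}>0$, and assume that $(*)$ holds for each $n$ with $t=t_{n}$ and $m=m_{n}:=\sigma t_{n}^{2/3}$. Let $u^{n}\in M_{t_{n}}$ satisfy $\E(u^{n})/m_{n}\to1$. Then, after composing each $u^{n}$ with a translation and a dilation of $\R^{2}$ and passing to a subsequence,
$$
u^{n}=p^{n}+t_{n}^{1/3}w^{n},
$$
where $p^{n}\in\R^{3}$, $w^{n}\to w$ weakly in $H^{1}$ and a.e., and $\V(w)=1$.
\end{Lemma}

\Proof
Let $\mu_{n}=m_{n}^{-1}e(u^{n})\,dxdy$. By a translation we arrange that each of the lines $x=0$ and $y=0$ bisects $\mu_{n}$. By a dilation we then arrange that the circle $|z|=1$ does so too. On $\S^{2}$ these are three great circles with no common point. Thus every point lies in an open hemisphere which carries half of the mass of each $\mu_{n}$. Along a subsequence, $\mu_{n}$ converges weakly to a probability measure $\mu$ on $\S^{2}$, and $a:=\mu(\{z_{0}\})\le1/2$ for any $z_{0}\in\S^{2}$.

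We claim that $a=0$. We may suppose $z_{0}\ne\infty$, since otherwise we can argue with $u^{n}(1/z)$. Each $\mu_{n}$ satisfies (\ref{eq:cut}). Hence so does $\mu$, provided that $\partial B_{r}(z_{0})$ and $\partial B_{2r}(z_{0})$ are $\mu$-null, which excludes only countably many $r$. As $r\to0$ we have $\mu(B)\to a$ and $\mu(A)\to0$, whence
$$
1\le a^{\gamma}+(1-a)^{\gamma}.
$$
Since $\gamma>1$ and $a\le1/2$, this forces $a=0$. So $\mu$ has no atoms.

Let $p^{n}$ be the mean value of $u^{n}$ on $\S^{2}$ and $w^{n}=t_{n}^{-1/3}(u^{n}-p^{n})$. Then $\V(w^{n})=1$ and $|\nabla w^{n}|^{2}dxdy\le\sigma c_{0}^{-1}\mu_{n}$. By the Poincar\'e inequality and Rellich's theorem, a subsequence of $(w^{n})$ converges weakly in $H^{1}$ and a.e.\ to some $w$. Lemma \ref{L:volume} gives $\V(w)=1$.
\qed

The second consequence of (\ref{eq:cut}) is regularity.

\begin{Lemma}
\label{L:regular}
Let $t>0$, assume $(*)$ with $m=S_{K}(t)$, and let $U$ minimize $\E$ in $M_{t}$. Then $U\in C^{2,\alpha}(\S^{2},\R^{3})$ for all $\alpha\in(0,1)$, and $U$ is a $(K-\lambda)$-bubble with
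\begin{equation}
\label{eq:lambda}
3\lambda t=\frac{d}{dr}\E(rU)\Big|_{r=1}>0.
\end{equation}
\end{Lemma}

\Proof
For smooth $u$ and $\varphi$, Stokes' theorem on $[0,1]\times\S^{2}$ and $\mathrm{div}\,Q=K$ give
$$
\Q(u+\varphi)-\Q(u)=\int_{0}^{1}\Big(\int K(u+s\varphi)\,\varphi\cdot J(u+s\varphi)\Big)\,ds.
$$
As $K$ is bounded and continuous, this extends to all $u\in H^{1}$. Hence $\E$ and $\V$ have the directional derivatives
$$
\E'(u)[\varphi]=\int\big(\nabla u\cdot\nabla\varphi+K(u)\,\varphi\cdot J(u)\big),\qquad\V'(u)[\varphi]=\int\varphi\cdot J(u)
$$
along any smooth $\varphi$, and these are continuous in $u\in H^{1}$. By (\ref{eq:ii}), $J(U)\not\equiv0$, so we can fix a smooth $\psi$ with $\V'(U)[\psi]=1$. Set $\lambda=\E'(U)[\psi]$. The Lagrange multiplier rule in two variables, applied to the family $U+s_{1}\varphi+s_{2}\psi$, gives
\begin{equation}
\label{eq:EL}
\E'(U)[\varphi]=\lambda\V'(U)[\varphi]\quad\text{for every smooth }\varphi.
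\end{equation}
Thus $U$ is a $(K-\lambda)$-bubble.

Next we apply (\ref{eq:cut}) to the probability measure $\mu=m^{-1}e(U)\,dxdy$. With $a=\mu(B)$ and $d=C_{0}\mu(A)$, it reads $1\le(a+d)^{\gamma}+(1-a+d)^{\gamma}$. If $d<a/2$, it implies $1\le(3a/2)^{\gamma}+1-a/2$, which is false for small $a>0$. Since $e(U)$ is integrable, $a\to0$ as $r\to0$, uniformly in $z_{0}$. So there is $r_{0}>0$ such that $a\le2d$ whenever $r\le r_{0}$, that is,
$$
\mu(B_{r}(z_{0}))\le\frac{2C_{0}}{1+2C_{0}}\,\mu(B_{2r}(z_{0}))\quad\text{for all }z_{0}\in\R^{2},\ r\le r_{0}.
$$
By iteration, $\mu(B_{r}(z_{0}))\le Cr^{\beta}$ for some $\beta>0$. By (\ref{eq:coercive}), (B) and (C), $U\in C^{1,\alpha}_{loc}$. Then the right-hand side of (\ref{eq:system}) is in $C^{0,\alpha}_{loc}$, and $U\in C^{2,\alpha}_{loc}$ by Schauder's theory. The same applies to the minimizer $U(1/z)$, so $U\in C^{2,\alpha}(\S^{2},\R^{3})$.

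By approximation we may now take $\varphi=U$ in (\ref{eq:EL}). This gives the equality in (\ref{eq:lambda}), and $\E'(U)[U]\ge(2-k_{0})\D(U)>0$ by $(K_{1})$.
\qed

\noindent
\emph{Proof of Theorem \ref{T:main}.}
For $t=0$ the constant maps are minimizers, because $\F_{K}\ge0$. Exchanging $x$ and $y$ changes the sign of $J(u)$, and so replaces $(K,t,\lambda)$ by $(-K,-t,-\lambda)$. It is therefore enough to consider $t\in(0,t_{+})$.

There is an open ball of volume larger than $t$ in which $K\le0$ and which contains a point where $K<0$. Shrinking it towards that point, we get a ball $\Omega$ of volume $t$ with $\int_{\Omega}K<0$. We test with the outward oriented sphere $\partial\Omega$ and find, by the divergence theorem,
\begin{equation}
\label{eq:strict}
S_{K}(t)\le St^{2/3}+\int_{\Omega}K(p)\,dp<St^{2/3}.
\end{equation}

By Lemma \ref{L:reduction} there are $u^{n}\in M_{t}$ with $\E(u^{n})\to S_{K}(t)$. By Lemma \ref{L:subadditive} we can apply Lemma \ref{L:compact} with $t_{n}=t$ and $\sigma=t^{-2/3}S_{K}(t)$. Thus we may assume that $u^{n}=p^{n}+W^{n}$, where $W^{n}\to W$ weakly in $H^{1}$ and a.e., and $\V(W)=t$. Note that
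$$
\E(u^{n})=\D(W^{n})+\int Q(u^{n})\cdot J(W^{n}).
$$
If $|p^{n}|\to\infty$, then $Q(u^{n})\to0$ a.e., and Lemma \ref{L:lsc} gives $S_{K}(t)\ge\D(W)\ge St^{2/3}$, against (\ref{eq:strict}). So $p^{n}\to p\in\R^{3}$ along a subsequence. Then $U=p+W$ belongs to $M_{t}$ and $Q(u^{n})\to Q(U)$ a.e., and Lemma \ref{L:lsc} gives $\E(U)\le S_{K}(t)$. Hence $U$ minimizes $\E$ in $M_{t}$. All the assertions now follow from Lemmas \ref{L:reduction} and \ref{L:regular}.
\qed

\begin{Remark}
The sign of $K$ was used only to obtain $S_{K}(t)<St^{2/3}$ at the given volume $t>0$. So the conclusion of Theorem \ref{T:main} holds, for instance, whenever $K$ has negative integral over some ball of volume $t$.
\end{Remark}

\section{The isoperimetric problem}
\label{S:isoperimetric}

When the volume is free, property $(*)$ is automatic. This is why $(K_{1})$ and $(K_{2})$ suffice.
\medskip

\noindent
\emph{Proof of Theorem \ref{T:isoperimetric}.}
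By Lemma \ref{L:reduction}, $\sigma_{K}$ is also the infimum of $\E\,\V^{-2/3}$ on $\{\V>0\}$, and $\sigma_{K}\ge2c_{0}S>0$. Taking in (\ref{eq:strict}) a small ball on which $K<0$, we get $\sigma_{K}<S$. Every $v\in H^{1}$ satisfies $\E(v)^{3/2}\ge\sigma_{K}^{3/2}\V(v)$. Hence $(*)$ holds for all $t>0$, with $m=\sigma_{K}t^{2/3}$ and $\gamma=3/2$.

By Lemma \ref{L:compact} there is a minimizing sequence $u^{n}=p^{n}+r_{n}w^{n}$, with $r_{n}=\V(u^{n})^{1/3}$, such that $w^{n}\to w$ weakly and a.e., $\V(w)=1$, and
$$
\D(w^{n})+\int Q(u^{n})\cdot J(w^{n})\to\sigma_{K}.
$$
No subsequence of $Q(u^{n})$ can converge to a constant a.e.\ on $\{\nabla w\ne0\}$. Otherwise, since $\int J(w)=0$, Lemma \ref{L:lsc} would give $\sigma_{K}\ge\D(w)\ge S$.

Suppose that $\ell_{n}:=|p^{n}|+r_{n}\to\infty$. Along a subsequence, $u^{n}/\ell_{n}\to\bar p+\bar rw$ a.e., with $|\bar p|+\bar r=1$. The zero set of this limit is either empty or a level set of $w$, so $\nabla w=0$ a.e.\ on it. Therefore $Q(u^{n})\to0$ a.e.\ on $\{\nabla w\ne0\}$, which has just been excluded.

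So we may assume that $p^{n}\to p$ and $r_{n}\to r<\infty$. Moreover $r>0$, for otherwise $Q(u^{n})\to Q(p)$ a.e. The map $U=p+rw$ has volume $r^{3}$, and Lemma \ref{L:lsc} gives $r^{-2}\E(U)\le\sigma_{K}$. Thus $U$ is a minimizer, and it is conformal by Lemma \ref{L:reduction}.

Finally, let $U$ be any conformal minimizer and let $t=\V(U)$. Then $\E(U)=S_{K}(t)=\sigma_{K}t^{2/3}$, so Lemma \ref{L:regular} applies. The function $r\mapsto r^{-2}\E(rU)$ has a minimum at $r=1$, and (\ref{eq:lambda}) yields $3\lambda t=2\sigma_{K}t^{2/3}$.
\qed

\end{document}
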